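\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mT}{\langle T\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title{Crossover From Exponential to Stretched Exponential Barrier Crossing
for Long Range Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the time $T$ at which an overdamped particle in a double well first passes from one minimum to the other, when it is driven by weak Gaussian noise whose correlations decay as $t^{-\beta}$ with $0<\beta<1$. We prove two results. The first is a single asymptotic formula for the logarithm of the survival probability, valid from the mean passage time, through a crossover, and into a stretched exponential tail. The crossover function depends only on $\beta$ and is given by a Poisson--Boltzmann equation. The second is the leading correction to the exponential distribution and to each of its moments. One small parameter controls both results, so that the dispersion of $T$ fixes the crossover. We compare them with the stretched exponential distribution that has been conjectured for this system.
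\end{abstract}

\maketitle

\section{Introduction}

Chemical reactions, nucleation and the switching of bistable devices all wait for a rare fluctuation to carry a system over a barrier~\cite{hanggi}. The waiting time is usually much longer than the memory of the fluctuations. Successive attempts are then nearly independent, and the first passage time $T$ is exponentially distributed. For weak white noise this is a theorem~\cite{day}. For noise with a finite correlation time, optimal path methods give the activation energy that sets the mean $\mT$~\cite{bray}.

Matters are less clear when the correlation function is not integrable. Romero, Sancho and Lindenberg~\cite{rsl} simulated a double well driven by Gaussian noise with
\begin{equation}
\langle\eta(t)\eta(t')\rangle=\eps\rho(t-t'),\qquad
\rho(t)=(1+|t|/t_0)^{-\beta},\qquad 0<\beta<1 .
\label{corr}
\end{equation}
They observed activated behavior of $\mT$ and a ratio $\langle T^2\rangle/\mT^2$ above the exponential value $2$. To describe their data they conjectured the density
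\begin{equation}
P(T)\propto\exp[-(T/T_s)^\theta],
\label{conj}
\end{equation}
with fitted $\theta$ and $T_s$. Similar forms fit return intervals in correlated records~\cite{eichner}, although Olla's perturbative analysis indicates that the true stretched exponential sets in only at extremely long times~\cite{olla}. On the other hand, simulations of escape from a harmonic well under fractional Gaussian noise gave an exponential distribution~\cite{sliusarenko}.

When the coordinate is itself a stationary Gaussian process, two limits are understood rigorously. For a high threshold and times of order $\mT$ the distribution is exponential~\cite{leadbetter}. For a fixed threshold and $t\to\infty$ the logarithm of the survival probability is of order $-t^\beta\ln t$~\cite{newell,dembo}. Feldheim, Feldheim and Muirhead~\cite{ffm} recently obtained the exact constant in terms of a capacity. Neither limit describes the passage from one behavior to the other. Barbier-Chebbah, B\'enichou, Voituriez and Gu\'erin~\cite{barbier} used an approximate closure to find a long memory correction to the mean passage time of a linear model. They left open both the extension to non-Gaussian coordinates and the deviations from the exponential law.

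Here we obtain the crossover and these deviations for the nonlinear model of Ref.~\cite{rsl}, with proofs, in the weak noise limit. Several ingredients are borrowed. The separation of a Gaussian field into a short range part and a slow part, and the role of capacity, come from the theory of entropic repulsion~\cite{bdz,severo,ffm}. The response of an activation energy to a weak force is known as the logarithmic susceptibility~\cite{dykman}. The picture of a fluctuating rate is that of dynamical disorder~\cite{zwanzig}.

In Sec.~\ref{noise} we decompose the noise and collect the Gaussian estimates that we need. Section~\ref{barrier} poses the barrier crossing problem and states the results. Sections~\ref{activation} and~\ref{rate} deal with the activation parameter and the transition rate of a tilted well. The crossover is derived in Sec.~\ref{crossover} and the correction to the exponential law in Sec.~\ref{correction}. Section~\ref{conclusions} contains our conclusions.

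\section{Decomposition of long range correlated Gaussian noise}
\label{noise}

The parameters $\beta$ and $t_0$ are fixed, and limits refer to $\eps\to0$ unless we say otherwise. The symbols $\sim$ and $\ll$ mean that a ratio tends to one and to zero. Positive constants $c,C$ do not depend on $\eps$ or on time. We use three auxiliary time scales,
\begin{equation}
w_0=\eps^{-(1+1/\beta)/2},\qquad W=W_1\eps^{-1/\beta},\qquad L=\eps^{-6/\beta},
\end{equation}
where the large constant $W_1$ is chosen in Sec.~\ref{correction}. Thus $1/\eps\ll w_0\ll W\ll L$.

By P\'olya's criterion, an even continuous function that is convex on $[0,\infty)$ and decreases to zero is a correlation function. Let $\rho_Y(t)$ equal $\rho(t)$ for $|t|\ge L$, and continue it to $|t|<L$ along the tangent at $L$. Both $\rho_Y$ and $\rho_X=\rho-\rho_Y$ meet the criterion, so
\begin{equation}
\eta=X+Y,
\end{equation}
with independent continuous Gaussian processes of correlations $\eps\rho_X$ and $\eps\rho_Y$. The fast part $X$ has range $L$. The slow part $Y$ has variance at most $C\eps^7$.

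The criterion also applies to $[\rho-\rho(D)]_+$, where $[a]_+=\max(a,0)$. On an interval of length $D$ we may therefore write
\begin{equation}
\eta=\zeta+Z,
\label{constant}
\end{equation}
where $Z$ is a Gaussian constant, independent of the Gaussian process $\zeta$, with any prescribed variance up to $\eps\rho(D)$. The same is true of $X$ with $\rho_X(D)$, which is at least $\rho(D)/2$ for $D\le W$.

We use four standard facts about a centered continuous Gaussian process $\xi$ on a compact interval. A set of paths is called increasing if raising a path never removes it from the set.

(i) \emph{Concentration}~\cite{blm}. Let $\Psi=\sup_\mu[\int\xi\,d\mu+c_\mu]$ be finite, where the signed measures $\mu$ have uniformly bounded variation, and let $\Sigma^2=\sup_\mu\Var\int\xi\,d\mu$. Then $\langle e^{\lambda(\Psi-\langle\Psi\rangle)}\rangle\le e^{\lambda^2\Sigma^2/2}$ for all real $\lambda$. A deviation of at least $a$ in a given direction thus has probability at most $e^{-a^2/2\Sigma^2}$.

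(ii) \emph{Association}~\cite{pitt}. If the covariance is nonnegative, the probability of an intersection of closed increasing sets is at least the product of their probabilities. The same holds for their complements. Also, the probability that two jointly Gaussian paths lie in two given closed increasing sets cannot decrease when the cross covariances are raised at fixed marginal laws. These statements pass from vectors to paths by polygonal interpolation, after an indicator is approximated by $[1-n\,{\rm dist}(\cdot,\text{set})]_+$.

(iii) \emph{Ehrhard's inequality}~\cite{ehrhard,lifshits}. If $\mathsf C$ is open and convex and $\mathcal N$ is the standard normal distribution function, then $\mathcal N^{-1}(\Prob(\xi+h\in\mathsf C))$ is concave in the constant $h$.

(iv) \emph{Shifts}~\cite{lifshits}. If $V=\int\xi\,d\mu$ and $\psi(s)=\langle\xi(s)V\rangle$, then
$\Prob(\sup|\xi+\psi|\le a)\ge e^{-\Var V/2}\,\Prob(\sup|\xi|\le a)$.

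Three estimates follow. The increments of $\eta$, $X$ and $\zeta$ over a time $s$ have variance at most $C\eps\min(|s|,1)$. By Dudley's bound~\cite{blm}, their mean maximal modulus on $[0,D]$ is at most $C\sqrt{\eps\ln D}$ for $D\ge2$. For $Y$ the same holds with $\eps^7$ in place of $\eps$, and (i) gives
\begin{equation}
\Prob\Big(\sup_{[0,D]}|Y|>\eps^2\Big)\le e^{-c/\eps^3}\qquad(\ln D\le\eps^{-2}).
\label{Ysmall}
\end{equation}

Next let $\xi$ be $\eta$ or $X$, with $D\ge2$, and $D\le W$ in the second case. In Eq.~(\ref{constant}), $\inf\zeta\ge-C\sqrt{\eps\ln D}$ with probability at least $1/2$. Asking that $Z\ge a+C\sqrt{\eps\ln D}$ gives, for every $a\ge0$,
\begin{equation}
\Prob\Big(\inf_{[0,D]}\xi\ge a\Big)\ge\exp\big[-CD^\beta(a^2/\eps+\ln D)\big].
\label{hold}
\end{equation}

Finally, for a path $y$ define $U_y(t)=\int_0^{2\ln(1/\eps)}e^{-s/2}y(t-s)\,ds$. Since $\Var U_\xi\ge c\eps$, the functional $\Psi=D^{-1}\int_0^D[U_\xi-3\sqrt\eps]_+dt$ has mean at least $c\sqrt\eps$. Covariances are nonnegative, so $\Sigma^2\le\Var(D^{-1}\int_0^DU_\xi\,dt)\le C\eps D^{-\beta}$. By (i),
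\begin{equation}
\Prob\Big(\sup_{[0,D]}U_\xi\le3\sqrt\eps\Big)\le\exp(-cD^\beta).
\label{kick}
\end{equation}

\section{The Barrier Crossing Problem}
\label{barrier}

As in Ref.~\cite{rsl}, the particle obeys
\begin{equation}
\dot x=F(x)+\eta(t),\qquad F(x)=x-x^3,\qquad x(0)=-1,
\label{langevin}
\end{equation}
and $T$ is the first time at which $x=1$. The survival probability is $S(t)=\Prob(T>t)$. We ask where the exponential law fails and what replaces it, and how large the deviations are at times of order $\mT$.

The dynamics enters the answers through $\mT$ and two constants. Let $F_c=2/(3\sqrt3)$. Call an absolutely continuous function $q\ge0$ on $[0,1]$ admissible if $q(0)=q(1)=0$ and $q'\ge-1$. Put
\begin{equation}
\cF(q)=F_c\int_0^1(1+q')^{3/2}dm,\qquad
\sigma(q)^2=\int_0^1\!\!\int_0^1\rho\Big(\int_m^{m'}\frac{dm''}{q(m'')}\Big)dm\,dm',
\label{functionals}
\end{equation}
with $\rho(\pm\infty)=0$. We show in Sec.~\ref{activation} that $\cF/\sigma$ has exactly one admissible minimizer $q_*$. With $\cF_*=\cF(q_*)$ and $\sigma_*=\sigma(q_*)$, define
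\begin{equation}
A=\frac{\cF_*^2}{2\sigma_*^2},\qquad \chi=\frac{\cF_*}{\sigma_*^2},\qquad
\kappa=\frac{\chi^2}{\eps}\left(\frac{t_0}{\mT}\right)^{\beta}.
\label{constants}
\end{equation}
It will turn out that $\ln\mT\sim A/\eps$, so that $\kappa$ is exponentially small, and that a weak constant force $h$ multiplies the transition rate by about $e^{\chi h/\eps}$.

The crossover function involves only $\beta$. On $[0,1]$ let $Kf(v)=\int_0^1|v-v'|^{-\beta}f(v')dv'$, and let $\cE(f)=\int fKf$, a positive definite form. For $z>0$ let $f$ solve the Poisson--Boltzmann equation below, and define $\Phi$ by
\begin{equation}
f=ze^{-Kf},\qquad \Phi(z)=\int_0^1f\,dv+\frac12\cE(f).
\label{PB}
\end{equation}

\emph{First result.} For any $\delta_\eps\to0$,
\begin{equation}
-\ln S(u\mT)\sim\frac{u^\beta}{\kappa}\,\Phi\big(\kappa u^{1-\beta}\big)
\quad\text{uniformly for}\quad 1\le u\le\kappa^{-1/(1-\beta)}e^{\delta_\eps/\eps}.
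\label{main1}
\end{equation}
The limiting forms of $\Phi$ are
\begin{equation}
\Phi(z)=z-\frac{z^2}{(1-\beta)(2-\beta)}+O(z^3)\quad(z\to0),\qquad
\Phi(z)\sim\frac{\mathcal C_\beta}{2}\ln^2z\quad(z\to\infty),
\label{limits}
\end{equation}
where $\mathcal C_\beta=\cos(\pi\beta/2)\,\Gamma(\frac{1+\beta}2)^2/[\pi\Gamma(1+\beta)]$. The crossover therefore occurs at
\begin{equation}
t_*=\mT\,\kappa^{-1/(1-\beta)}=\big(\eps\mT/\chi^2t_0^\beta\big)^{1/(1-\beta)}.
\end{equation}
Within the range of Eq.~(\ref{main1}), $-\ln S(t)\sim t/\mT$ for $t\ll t_*$, whereas
\begin{equation}
-\ln S(t)\sim\frac{\mathcal C_\beta(1-\beta)^2\eps}{2\chi^2}
\Big(\frac t{t_0}\Big)^\beta\ln^2\frac t{t_*}\qquad(t\gg t_*).
\label{tail}
\end{equation}
The exponent $\beta$ persists at all later times. For each fixed $\delta>0$ and all small $\eps$ we also prove the cruder bounds
\begin{equation}
c\,t^\beta\ln t\le-\ln S(t)\le C\,t^\beta\ln t
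\qquad\text{if}\quad(1-\beta)\eps\ln t\ge A+\delta .
\label{far}
\end{equation}

\emph{Second result.} Uniformly for $u\ge0$,
\begin{equation}
S(u\mT)=e^{-u}\left[1+\kappa\left(\frac{u^{2-\beta}}{(1-\beta)(2-\beta)}-\Gamma(1-\beta)\,u\right)\right]+o(\kappa).
\label{main2}
\end{equation}
For every fixed integer $n\ge1$,
\begin{equation}
\frac{\langle T^n\rangle}{n!\,\mT^n}
=1+n\,\Gamma(1-\beta)\left[\frac{\Gamma(n+2-\beta)}{n!\,\Gamma(3-\beta)}-1\right]\kappa+o(\kappa).
\label{moments}
\end{equation}
In particular, the dispersion measured in Ref.~\cite{rsl} satisfies
\begin{equation}
\frac{\langle T^2\rangle}{\mT^2}-2\sim2\,\Gamma(2-\beta)\,\kappa .
\label{dispersion}
\end{equation}

We close this section by establishing the properties of $\Phi$. The map $f\mapsto ze^{-Kf}$ is continuous and compact on the continuous functions with $0\le f\le z$, so it has a fixed point by Schauder's theorem. Write $\phi=Kf\ge0$. Convexity of the exponential gives
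\begin{equation}
ze^{-a}\ge f(v)\,[1+\phi(v)-a]\qquad\text{for all }a\text{ and }v .
\label{tangent}
\end{equation}
Taking $a=Kg(v)$ for a density $g$ of finite energy and integrating, we get
\begin{equation}
\tfrac12\cE(g)+z\int_0^1 e^{-Kg}dv\ \ge\ \Phi(z)+\tfrac12\cE(g-f),
\label{variational}
\end{equation}
with equality at $g=f$. Hence $f$ is unique, and $\Phi(z)$ is the minimum of the left side. It follows that $\Phi$ is increasing and concave, with $\Phi(0)=0$. In particular $\Phi(z')\sim\Phi(z)$ whenever $z'\sim z$. Iterating Eq.~(\ref{PB}) once gives the first limit in Eq.~(\ref{limits}).

For the second limit we use the classical equilibrium density~\cite{landkof}
\[
\omega(v)=\pi^{-1}\cos(\pi\beta/2)[v(1-v)]^{(\beta-1)/2},
\]
for which $K\omega=1$ and $\int\omega=\mathcal C_\beta$. The choice $g=\omega\ln z$ gives $\Phi\le\frac12\mathcal C_\beta\ln^2z+1$. Since $z\int e^{-\phi}\le\Phi$, the set on which $\phi<(1-\delta)\ln z$ has vanishing length as $z\to\infty$, for each $\delta>0$. Thus $\int\omega\phi\ge(1-o(1))\mathcal C_\beta\ln z$. The Cauchy--Schwarz inequality $\cE(f)\ge(\int\omega\phi)^2/\mathcal C_\beta$ supplies the matching lower bound.

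We shall also need
\begin{equation}
\max\phi\le[\ln z]_++C.
\label{phimax}
\end{equation}
Let $f_1$ be the restriction of $f$ to the closed set $\{f\ge1\}$. On that set $Kf_1\le\phi\le\ln z$. As a function on the real line, $Kf_1$ is continuous, is convex on each complementary interval, and vanishes at infinity. So $Kf_1\le[\ln z]_+$ everywhere, while $K(f-f_1)\le K1\le C$.

\section{Activation parameter of a tilted well}
\label{activation}

For a closed interval $I\subset[0,1]$, define $\sigma(q,I)$ by restricting the double integral in Eq.~(\ref{functionals}) to $I\times I$. Note that $\sigma\le1$, and that $\cF\ge F_c>0.38$ by Jensen's inequality. For $|h|\le1/4$ let
\begin{equation}
R(h)=\inf_{q,I}\frac{\cF(q)-h|I|}{\sigma(q,I)} .
\end{equation}
We first show that $q_*$ exists and is unique, and that
\begin{equation}
R(h)=\frac{\cF_*-h}{\sigma_*}+o(h)\qquad(h\to0).
\label{Rh}
\end{equation}

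Along a minimizing sequence $(q_n,I_n)$ for $R(0)$, the derivatives $q_n'$ are bounded in $L^{3/2}$. On a subsequence they converge weakly, $q_n$ converges uniformly, and $I_n$ converges. The convex functional $\cF$ is lower semicontinuous, and $\sigma$ is upper semicontinuous by Fatou's lemma. The limit $(q,I)$ is therefore a minimizer, and $\sigma(q_n,I_n)\to\sigma(q,I)$. Minimality also forces $\sigma(q,I)=\sigma(q)$.

Uniqueness rests on a concavity property. For $m<m'$ the quantity $H=(\int_m^{m'}dm''/q)^{-1}$ is proportional to a harmonic mean, so it is concave in $q$. Because $\beta<1$, the function
\[
\rho(1/H)=\left(\frac{t_0H}{1+t_0H}\right)^\beta
\]
is increasing and concave in $H$. Hence $\sigma^2$ and $\sigma$ are concave in $q$. The nonnegative functional $\cF-R(0)\sigma$ is then strictly convex, and it has only one zero, $q_*$.

The limiting interval must be $[0,1]$. Indeed, suppose that $I=[m_0,m_0+\lambda]$ with $\lambda<1$. The equality $\sigma(q_*,I)=\sigma_*$ forces $q_*=0$ outside $I$. The admissible function $q_*(m_0+\lambda m)/\lambda$ then has $\sigma=\sigma_*/\lambda$ and $\cF=[\cF_*-(1-\lambda)F_c]/\lambda$, which contradicts minimality.

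Now let $h_n\to0$, and choose $(q_n,I_n)$ within $h_n^2$ of the infimum $R(h_n)$. Since $R(h_n)\le(\cF_*-h_n)/\sigma_*$, the values $\sigma(q_n,I_n)$ stay away from zero, and the sequence is minimizing for $R(0)$. Thus $|I_n|/\sigma(q_n,I_n)\to1/\sigma_*$. The inequality $R(h_n)+h_n^2\ge R(0)-h_n|I_n|/\sigma(q_n,I_n)$ completes the proof of Eq.~(\ref{Rh}).

To connect this problem with the dynamics we introduce the convex force
\begin{equation}
G(x)=x+[-x]_+^3 ,
\end{equation}
which equals $F$ for $x\le0$ and exceeds it by $x^3$ for $x>0$. For $s\ge-1$ one has $G(x)+sx\ge-F_c(1+s)^{3/2}$, with equality when $s=-G'(x)$. Given $q$, let $m(t)$ increase according to $\dot m=q(m)$, and put $p=\dot m$. Then $\dot p=q'(m)p$, so every solution of $\dot x=G(x)+y$ obeys
\begin{equation}
\frac d{dt}(px)\ge py-F_c\,[1+q'(m)]^{3/2}\,\dot m .
\label{duality}
\end{equation}
Moreover, the integral of $\rho(t-t')p(t)p(t')$ over the square of a time interval is $\sigma(q,I)^2$, where $I$ is the image of that interval under $m$. Two consequences will be used.

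\emph{A necessary condition for passage.} Suppose that a solution goes from $-1$ at time $0$ to $0$ at time $\tau$. Continue it by these constant values, with $y=0$ outside $[0,\tau]$. Let $p$ be the probability density proportional to $\exp[-\int_0^tG'(x)dt']$. It decays at both ends because $G'(-1)=-2$ and $G'(0)=1$. Its distribution function $m(t)$ defines an admissible $q$, for which Eq.~(\ref{duality}) is an equality. Integration over all times gives
\begin{equation}
\int_0^\tau py\,dt=\cF(q).
\label{necessary}
\end{equation}

\emph{A sufficient condition.} For each $\delta>0$ there are a time $D$ and a function $p\ge0$ on $[0,D]$, both independent of $\eps$, with $1-\delta\le\int p\le1$ and $\iint\rho\,pp\ge\sigma_*^2-\delta$, such that
\begin{equation}
\int_0^Dpy\,dt\ge\cF_*+\delta\quad\Longrightarrow\quad
x(D)\ge1\ \text{ for every solution of }\dot x=G(x)+y .
\label{sufficient}
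\end{equation}
To construct them, take $q=(1-\lambda)q_*+\lambda\sqrt m\,(1-m)$ with small $\lambda$. Then $\cF(q)\le\cF_*+C\lambda$ and $\sigma(q)\ge(1-\lambda)\sigma_*$. Since $1/q$ is integrable at $0$, we can start from $m(0)=0$, where $p(0)=0$. We stop at a time $D$ at which $m$ is close to $1$, so that $p(D)>0$ is small. Equation~(\ref{duality}) gives $p(D)x(D)\ge\int_0^Dpy-\cF(q)$, and Eq.~(\ref{sufficient}) follows.

\section{Transition rate of a tilted well}
\label{rate}

Let $b=\eps^{2/5}$. For a compact time interval $J$ we define three sets of continuous forcings $y$:
\begin{itemize}
\item $\sE_F(J)$: no solution of $\dot x=F(x)+y$ stays strictly below $1$ throughout $J$;
\item $\sE_G(J)$: no solution of $\dot x=G(x)+y$ stays strictly below $b$ throughout $J$;
\item $\sH(J)$: the solution that starts at $-1$ at the beginning of $J$ reaches $0$ within $J$.
\end{itemize}
These sets are closed. By the comparison principle for scalar equations they are increasing, and $\sE_F\subset\sE_G\subset\sH$. The first two grow with $J$. The complement of $\sE_G(J)$ is convex, because an average of two solutions is a supersolution for the averaged forcing.

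Write $P_F(w,h)=\Prob(X+h\in\sE_F([0,w]))$, and define $P_G$ likewise. Let $k=P_G(L^3,0)/L^3$. The aim of this section is to show that $k=e^{-(A+o(1))/\eps}$ and that
\begin{equation}
P_F(w,h),\ P_G(w,h)=kw\,\exp\big[(\chi+o(1))\,h/\eps+o(1)\big]
\label{local}
\end{equation}
whenever $w_0\ll w\le L^2$, $h\to0$ and $h\le\sqrt\eps$. The arguments apply to arbitrary sequences of $w$ and $h$, so the errors are uniform.

\emph{Exponential order.} Let $|J|\le L^3$ and fix $|h|\le1/4$. Let $\Psi_J$ be the supremum of $\int X\,d\mu$ over positive measures on $J$ with mass at most $10$ and $\iint\rho\,d\mu\,d\mu\le R(h)^{-2}$. If $X+h\in\sH(J)$, then Eq.~(\ref{necessary}) with $d\mu=p\,dt/(\cF(q)-h|I|)$ on $[0,\tau]$ shows that $\Psi_J\ge1$. Since $\langle\Psi_J\rangle\to0$, concentration gives
\begin{equation}
\Prob(X+h\in\sH(J))\le\exp\big[-(R(h)^2/2-o(1))/\eps\big].
\label{one}
\end{equation}
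For two such intervals at distance at least $w_0$, the sum $\Psi_J+\Psi_{J'}$ has $\Sigma^2\le\eps[2R(h)^{-2}+200\rho(w_0)]$. Concentration, monotonicity in $h$ and Eq.~(\ref{Rh}) then give
\begin{equation}
\Prob\big(X+h\in\sH(J)\cap\sH(J')\big)\le e^{-(2A-o(1))/\eps}\qquad(h\to0).
\label{two}
\end{equation}
In the other direction, Eq.~(\ref{sufficient}) bounds $P_G$ below by the tail of the Gaussian variable $\int pX$. For $w_0\le w\le L^3$ and fixed $h$, the function $r(h)=\sqrt\eps\,\mathcal N^{-1}(1-P_G(w,h))$ therefore satisfies
\begin{equation}
R(h)\le\liminf r(h)\le\limsup r(h)\le(\cF_*-h)/\sigma_* .
\label{rbounds}
\end{equation}
At $h=0$ this gives the stated order of $k$.

\emph{Dependence on the tilt.} By Ehrhard's inequality $r$ is concave. Its one-sided derivatives at points tending to zero lie between the slopes of its chords over $[h,2h]$ and $[-2h,-h]$, for any small fixed $h>0$. By Eqs.~(\ref{Rh}) and~(\ref{rbounds}), these derivatives tend to $-1/\sigma_*$. The ratio of the normal density to its tail at $r/\sqrt\eps$ is asymptotic to $R(0)/\sqrt\eps$. Hence
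\begin{equation}
\frac{\partial}{\partial h}\ln P_G(w,h)\sim\frac{R(0)}{\sigma_*\eps}=\frac\chi\eps\qquad(h\to0).
\label{response}
\end{equation}
In particular, an additional tilt of size $o(\eps)$ changes $P_G$ only by a factor $1+o(1)$.

\emph{Dependence on the duration.} Solutions on overlapping intervals can be joined at the price of a small tilt. Let $x_1,x_2<b$ solve $\dot x=G(x)+y+7/w_0$ on $[0,w_0]$. Put $\lambda(t)=\sin^2(\pi t/2w_0)$, $\bar x=(1-\lambda)x_1+\lambda x_2$ and $d=|x_1-x_2|$. Both $G$ and $G+x^3$ are convex, so
\[
(1-\lambda)G(x_1)+\lambda G(x_2)-G(\bar x)\ge\lambda(1-\lambda)d^2\,[-x_1-x_2-\bar x]_+\ge\lambda(1-\lambda)d^2\,[d-3]_+ .
\]
It follows that
\[
\dot{\bar x}-G(\bar x)-y\ge\frac7{w_0}-\frac\pi{w_0}\sqrt{\lambda(1-\lambda)}\,d+\lambda(1-\lambda)d^2[d-3]_+\ge0 .
\]
For $d\le4$ the last step uses $2\pi<7$. For $d\ge4$ the last two terms add up to at least $-\pi^2/4w_0^2$. Thus $\bar x$ is a supersolution for the forcing $y$ that passes from $x_1$ to $x_2$ while staying below $b$.

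Cover $[0,L^3]$ by $(1+o(1))L^3/w$ intervals of length $w$, with consecutive overlaps of length $w_0$. Joining solutions shows that $kL^3\le(1+o(1))(L^3/w)P_G(w,7/w_0)$, and $7/w_0=o(\eps)$. Conversely, $[0,L^3]$ contains $(1-o(1))L^3/w$ intervals of length $w$ separated by gaps $w_0$. Bonferroni's inequality and Eq.~(\ref{two}) give $kL^3\ge(1-o(1))(L^3/w)P_G(w,0)$. Together with Eq.~(\ref{response}), this proves Eq.~(\ref{local}) for $P_G$.

\emph{Arrival at the second minimum.} Since $P_F\le P_G$, only a lower bound on $P_F$ remains. On $[1/2,1]$ we have $F(x)\ge(1-x)/2$. Integrating the resulting linear inequality for $1-x$ shows that a solution of $\dot x=F(x)+y$ satisfies
\begin{equation}
\tfrac12\le x<1\ \text{ on }[t-2\ln(1/\eps),t]\quad\Longrightarrow\quad U_y(t)\le\eps .
\label{linger}
\end{equation}

Let $|h|\le\sqrt\eps$, and consider the three increasing events
\[
X+h-b^3\in\sE_G([0,w-w_0]),\qquad \inf_{[0,w]}X\ge-b/4,\qquad \sup_{[w-w_0/2,\,w]}U_X\ge3\sqrt\eps .
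\]
Because $F\ge G-b^3$ below $b$, the first event brings every solution of $\dot x=F(x)+X+h$ to $[b,\infty)$ by the time $w-w_0$. The second ensures $\dot x\ge x/4$ on $[b,1/2]$, so the solution exceeds $1/2$ within a further time $O(\ln(1/\eps))$ and stays there. The third makes it reach $1$, by Eq.~(\ref{linger}). The last two events have probability tending to one, by Dudley's bound and Eq.~(\ref{kick}). Association and $b^3=o(\eps)$ now give Eq.~(\ref{local}).

Next let $h=-a$ with $\sqrt\eps\le a\to0$. If $X-a\in\sE_G([0,w/2])$, every solution for the force $F$ visits $[0,\infty)$. Solutions are ordered, so their compact sets of visiting times are nested and have a common point. Hence, for some deterministic $i\le w/2$, the increasing event that every solution visits $[0,\infty)$ during $[i,i+1]$ has probability at least $P_G(w/2,-a)/w$. If also $X\ge2a$ on $[i,i+1+1/a]$, all solutions reach $1$, because $F\ge0$ on $[0,1]$. By association and Eq.~(\ref{hold}),
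\[
\ln\frac{P_G(w/2,-a)}{P_F(w,-a)}\le\ln w+Ca^{-\beta}\big[a^2/\eps+\ln(1/a)\big]=o(a/\eps).
\]
This completes the proof of Eq.~(\ref{local}).

For large tilts a rough bound suffices. For each $\delta>0$ there is a constant $C_\delta$ such that, for small $\eps$,
\begin{equation}
P_F(L^2,-a)\ge\exp\big[-(A+\delta+C_\delta a^2)/\eps\big]\qquad\text{for all }a\ge0 .
\label{rough}
\end{equation}
Indeed, take $p$ and $D$ from Eq.~(\ref{sufficient}) with a small $\delta'$. If $\int pX\ge\cF_*+\delta'+a$, every solution visits $[0,\infty)$ by the time $D$. If also $X\ge a+\lambda$ on $[0,D+1/\lambda]$, it goes on to $1$. Association, the Gaussian tail and Eq.~(\ref{hold}) give Eq.~(\ref{rough}) when first $\delta'$ and then $\lambda$ are taken small, since $\lambda^2(D+1/\lambda)^\beta\to0$ as $\lambda\to0$.

\section{Crossover to stretched exponential decay}
\label{crossover}

Put
\begin{equation}
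N=\frac{\eps}{\chi^2}\Big(\frac t{t_0}\Big)^\beta,\qquad z=\frac{kt}N .
\end{equation}
We show that
\begin{equation}
-\ln S(t)\sim N\Phi(z)\qquad\text{if}\quad kt\ge\tfrac12\ \text{ and }\ \eps[\ln z]_+\to0 .
\label{main1k}
\end{equation}
This becomes Eq.~(\ref{main1}) once we know that $k\mT\to1$, which is proved in Sec.~\ref{correction}.

Let $f$ and $\phi$ correspond to this $z$, and fix a small $\delta>0$. In the stated range $e^{c/\eps}\le t\le e^{C/\eps}$ and $N\Phi(z)\ge c\min(kt,N)\ge c$. By Eq.~(\ref{phimax}), $\eps\max\phi\to0$. Finally, $zt^{\beta-1}$ is a constant multiple of $k/\eps$, so it tends to zero even when multiplied by any power of $L$.

\emph{Lower bound on $S$.} We shift the slow noise by
\[
\psi(s)=(1+\delta)\chi N\int_0^1\rho_Y(s-tv)f(v)\,dv\ \ge0 .
\]
Since $\rho_Y(s)\le(t_0/|s|)^\beta$, fact (iv) and Eq.~(\ref{Ysmall}) give
\begin{equation}
\Prob\Big(\sup_{[0,t+W]}|Y+\psi|\le\eps^2\Big)\ge(1-o(1))\exp\big[-\tfrac12(1+\delta)^2N\cE(f)\big].
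\label{cost}
\end{equation}
Suppose that $|s-tv|\le W$ with $v\in[0,1]$. For $|v-v'|\ge2L/t$ we have $\rho_Y(s-tv')\sim(t_0/t)^\beta|v-v'|^{-\beta}$. The remaining values of $v'$ contribute at most $Cz(L/t)^{1-\beta}=o(1)$ to $\phi(v)$. Therefore
\begin{equation}
\chi\psi(s)/\eps\ge(1+\delta/2)\phi(v)-o(1).
\label{psi}
\end{equation}

Cover $[0,t]$ by intervals $J_0,\dots,J_n$ of length $W$, starting at $0$ and with consecutive overlaps $w_0$. Suppose that $\eta+7/w_0$ lies neither in $\sH(J_0)$ nor in any $\sE_G(J_j)$ with $j\ge1$. Joining solutions as in Sec.~\ref{rate} then shows that $T>t$.

Condition on a path $Y$ in the event of Eq.~(\ref{cost}). Each of the excluded events has probability $o(1)$, uniformly, by Eq.~(\ref{one}). For $1\le j<n$ and any $v$ with $tv\in J_j$, Eqs.~(\ref{local}) and~(\ref{psi}) bound this probability by $(1+o(1))kWe^{-\phi(v)}$. Averaging over $v$, we find that the sum of all the probabilities is at most
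\[
(1+o(1))\,kt\int_0^1e^{-\phi}dv+o(1)=(1+o(1))N\int_0^1f\,dv+o(1).
\]
By association for $X$, the conditional survival probability is at least the product of the complementary probabilities. With Eq.~(\ref{cost}) this gives $-\ln S(t)\le[(1+\delta)^2+o(1)]N\Phi(z)$.

\emph{Upper bound on $S$.} Divide $[0,t]$ into $n=\lfloor t/(L^2+L)\rfloor$ equal cells. Let $B_j$ be the initial part of cell $j$, of length $L^2$, and let $M_j=\sup_{B_j}[-Y]_+$. Survival excludes every $\sE_F(B_j)$. Given $Y$, these events are independent because $X$ has range $L$. Hence
\begin{equation}
S(t)\le\Big\langle\exp\Big[-\sum_jP_F(L^2,-M_j)\Big]\Big\rangle .
\label{upper}
\end{equation}
For $0\le\chi a/\eps\le1+\max\phi$, Eq.~(\ref{local}) gives $P_F(L^2,-a)\ge(1-\delta)(kt/n)e^{-(1+\delta)\chi a/\eps}$. Equation~(\ref{tangent}) turns this into
\begin{equation}
P_F(L^2,-a)\ge\frac Nn f(v)\Big[(1-\delta)(1+\phi(v))-\frac{\chi a}\eps\Big]\qquad\text{for all }v .
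\label{linear}
\end{equation}
For larger $a$ the right side is negative, so Eq.~(\ref{linear}) holds for every $a\ge0$.

Let $f_j$ be the integral of $f$ over those $v$ for which $tv$ lies in cell $j$. Averaging Eq.~(\ref{linear}) over these $v$ and summing over the cells, we obtain
\[
\sum_jP_F(L^2,-M_j)\ge(1-\delta)N\Big[\int f+\cE(f)\Big]-\Psi,\qquad
\Psi=\frac{\chi N}\eps\sum_jf_jM_j .
\]
The functional $\Psi$ has the form required in (i). Its mean is $o(N\int f)$ because $\langle M_j\rangle\le\eps^2$. Furthermore,
\[
\Sigma^2\le N\Big(\frac t{t_0}\Big)^\beta\iint\rho\big([t|v-v'|-4L^2]_+\big)f(v)f(v')\,dv\,dv'
\le(1+o(1))N\cE(f)+CNL^3zt^{\beta-1}\!\int f ,
\]
where we have split the integral at $|v-v'|=L^3/t$ and used $f\le z$. The last term is $o(N\int f)$. Inserting $\langle e^\Psi\rangle\le e^{\langle\Psi\rangle+\Sigma^2/2}$ in Eq.~(\ref{upper}) gives $-\ln S(t)\ge[1-2\delta-o(1)]N\Phi(z)$. Since $\delta$ is arbitrary, Eq.~(\ref{main1k}) follows.

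\emph{Later times.} It remains to prove Eq.~(\ref{far}). The particle survives if $\eta\le0$ on $[0,t]$, so Eq.~(\ref{hold}) and symmetry give $-\ln S\le Ct^\beta\ln t$.

For the other inequality take $a^2=\lambda\eps\ln t$, and use Eq.~(\ref{rough}) with $\delta/2$. For a small fixed $\lambda$ it gives $nP_F(L^2,-a)\ge t^\beta\ln t$ throughout the range of Eq.~(\ref{far}). By monotonicity, $P_F(L^2,-M_j)\ge P_F(L^2,-a)[1-M_j/a]_+$. For any $0<\lambda'\le1$, the sum in Eq.~(\ref{upper}) is therefore at least
\[
\lambda't^\beta\ln t-\Psi,\qquad \Psi=\frac{\lambda't^\beta\ln t}{na}\sum_jM_j .
\]
As before, $\langle\Psi\rangle=o(t^\beta\ln t)$ and $\Sigma^2\le C(\lambda'^2/\lambda)t^\beta\ln t$. A small fixed $\lambda'$ gives $-\ln S\ge ct^\beta\ln t$.

\section{Correction to the exponential distribution}
\label{correction}

The correction that we seek is of order $\kappa_0=\chi^2(kt_0)^\beta/\eps=e^{-(\beta A+o(1))/\eps}$. The relative errors $o(1)$ of the previous section would hide it, so we need a more accurate count of transitions. Call a quantity \emph{negligible} if its modulus is at most $e^{-(A-o(1))/\eps}$. Because $\beta<1$, such a quantity is $o(\kappa_0)$ even after multiplication by a power of $1/\eps$. Until the last step we assume $t\le\eps^{-2}/k$.

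\emph{Reduction to local events.} Consider the blocks $J_j=[jW,(j+1)W]$ and the sets $\sE_j=\sE_F(J_{j-1}\cup J_j)$. We claim that
\begin{equation}
S((n+1)W)=\Prob(\eta\notin\sE_1\cup\dots\cup\sE_n)+\text{negligible}.
\label{reduction}
\end{equation}
Survival implies the event on the right, so only the converse needs an argument.

Fix an integer $n_0>600A$. Divide each block into $2n_0$ equal parts and mark every second one. Call the block regular if it has a marked part on which $|\eta|\le1/10$ and in whose last quarter $U_\eta$ exceeds $3\sqrt\eps$ somewhere. The sum of $\sup|\eta|$ over the marked parts has mean $o(1)$ and $\Sigma^2\le(n_0+o(1))\eps$. So all of them violate the first condition with probability at most $e^{-(n_0/200-o(1))/\eps}$. By Eq.~(\ref{kick}), one or more violate the second with probability at most $n_0\exp[-c(W/8n_0)^\beta]$. We now fix $W_1$ so large that a block is irregular with probability at most $e^{-3A/\eps}$.

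A regular block erases the initial condition in the following sense. Put $\Delta=e^{-3A/\eps}$. Let $x$ be a solution for the force $F$ and the forcing $\eta$, and let $x_1,x_2$ be solutions for the forcing $\eta+\Delta$. If $x\le x_1<1$ on a regular block, then $x\le x_2$ at its end.

To prove this, consider the marked part in the definition, whose length is much larger than $\ln(1/\Delta)$. During its first quarter $x_1<1/2$. Otherwise $x_1$ would remain in $[1/2,1)$, since $F(1/2)>1/10$, and this would contradict Eq.~(\ref{linger}).

During the same quarter $x$ must visit $(-\infty,-1/2]$. Otherwise $x$ and $x_1$ would stay where $F'\ge1/4$. Their difference $d\ge0$ would obey $\dot d\ge d/4+\Delta$ and exceed $1$ in a time $O(\ln(1/\Delta))$, which is impossible.

The inward drift now ensures that $x\le-3/4$ and $x_2\ge-2$ throughout the second half of the part. The latter holds for any initial value because the force is cubic. As long as $d=x-x_2$ is positive there, it obeys $\dot d\le-d/2-\Delta$. It therefore vanishes within a time $O(\ln(1/\Delta))$, and from then on $x\le x_2$ by comparison.

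Suppose now that $J_0,\dots,J_n$ are regular and that $\eta+\Delta$ lies outside $\sH(J_0)\cup\sE_1\cup\dots\cup\sE_n$. For this forcing, let $x_0$ be the solution on $J_0$ that starts at $-1$, and choose solutions $x_j<1$ on $J_{j-1}\cup J_j$. By induction, the solution of Eq.~(\ref{langevin}) satisfies $x\le x_j$ on $J_j$. Hence $T>(n+1)W$.

The probability that some block is irregular is negligible. So is that of $\eta+\Delta\in\sH(J_0)$, by Eqs.~(\ref{Ysmall}) and~(\ref{one}). Finally, shifting the constant $Z$ in Eq.~(\ref{constant}) shows that the tilt $\Delta$ increases $\Prob(\eta\in\sE_j)$ by at most $\Delta/\sqrt{\eps\rho(2W)}$. This remains negligible after summation over $j$, and Eq.~(\ref{reduction}) is proved.

\emph{Poisson approximation.} One transition may produce two consecutive events $\sE_j$. To count it once, let
\[
\sB_j^{4}=\sE_j\cup\sE_{j-1}\cup\sE_{j-2},\qquad \sB_j^{3}=\sE_{j-1}\cup\sE_{j-2},
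\]
and let $\alpha_j$ be the indicator of $\eta\in\sB^4_j\setminus\sB^3_j$. The superscript $l$ is the number of blocks on which $\sB_j^l$ depends. This set is contained in the set $\sE_F$ of the union of those blocks. It contains the set $\sE_F$ of each of them, shortened by $w_0$. Equations~(\ref{local}) and~(\ref{two}) and Bonferroni's inequality give
\begin{equation}
\Prob(X+h\in\sB^l_j)\sim l\,kW\,e^{\chi h/\eps}\qquad(h=O(\eps),\ l=3,4).
\label{B}
\end{equation}
Let $\pi_j=\langle\alpha_j|Y\rangle$. When $|Y|\le\eps^2$ on the blocks involved, monotonicity and Eq.~(\ref{B}) give $\pi_j\sim kW$, uniformly. By Eq.~(\ref{Ysmall}), the rate $\bar k=\langle\alpha_j\rangle/W$ satisfies $\bar k\sim k$.

Outside $\sE_{-1}\cup\sE_0$, whose probability is negligible, the event in Eq.~(\ref{reduction}) is $\sum_{j=1}^n\alpha_j=0$. Given $Y$, the indicator $\alpha_j$ is independent of the family of those with $|i-j|>L$. With $Q=\sum_{j=1}^n\pi_j$, the Chen--Stein bound~\cite{agg} then states that
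\[
\Big|\Prob\Big(\sum_j\alpha_j=0\,\Big|\,Y\Big)-e^{-Q}\Big|\le\sum_{|i-j|\le L}\pi_i\pi_j+\sum_{1\le|i-j|\le L}\langle\alpha_i\alpha_j|Y\rangle .
\]
The product $\alpha_i\alpha_j$ vanishes for $|i-j|=1,2$. For larger separations Eq.~(\ref{two}) applies. When $|Y|\le\eps^2$ the right side is thus at most $nLe^{-(2A-o(1))/\eps}$, which is negligible.

On the same event $Q-\langle Q\rangle=o(\langle Q\rangle)$, where $\langle Q\rangle=\bar knW$. We expand $e^{-Q}$ about $\langle Q\rangle$ with a second order remainder, and use the monotonicity of $S$ between multiples of $W$. The result is
\begin{equation}
S(t)=e^{-\bar kt}+\tfrac12(1+o(1))\,e^{-(1+o(1))\bar kt}\Var Q+\text{negligible},\qquad n=\lfloor t/W\rfloor .
\label{taylor}
\end{equation}

\emph{Correlation of distant transitions.} Pairs with $|i-j|\le L$ contribute $O(nL(kW)^2)$ to $\Var Q$, which is negligible. For the other pairs, conditional independence gives ${\rm Cov}(\pi_i,\pi_j)={\rm Cov}(\alpha_i,\alpha_j)$.

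Consider the events $\sB_i^l$ and $\sB_j^{l'}$ for such a pair. They depend on two windows of length $4W$, between which all covariances of $\eta$ lie between the two values $\nu_\pm=\eps\rho((|i-j|\mp4)W)$. Both values are asymptotic to $\eps\rho(|i-j|W)$, and both lie between $e^{-C/\eps}$ and $C\eps^7$. By (ii), the covariance of the two events lies between the values that it would take for a constant cross covariance $\nu=\nu_\pm$.

By Eq.~(\ref{constant}), a constant cross covariance is realized by $\zeta+Z$ and $\zeta'+Z$, where $\zeta$, $\zeta'$ and $Z$ are independent and $\Var Z=\nu$. The covariance of the events is then
\[
{\rm Cov}\big(g_l(Z),g_{l'}(Z)\big),\qquad g_l(h)=\Prob(\zeta+h\in\sB^l).
\]
The process $\zeta+Z$ has the law of $X+Y$, and both $|Z|$ and $|Y|$ are at most $\eps^2$ except with probability $e^{-c/\eps^3}$. Monotonicity and Eq.~(\ref{B}) therefore give $\ln[g_l(\eps s)/lkW]\to\chi s$ for every real $s$.

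This limit may be differentiated. Indeed, $\zeta$ still contains an independent Gaussian constant of variance $\eps\rho(4W)-\nu\ge c\eps^2$. So $g_l$ is a convolution with a Gaussian of that variance, and $\ln g_l(\eps s)+Cs^2$ is smooth and convex. When convex functions converge to a smooth limit, their derivatives converge locally uniformly. Hence $g_l'(h)\sim l\,kW\chi/\eps$ uniformly for $|h|\le\eps^2$.

With $Z'$ an independent copy of $Z$, it follows that
\[
{\rm Cov}\big(g_l(Z),g_{l'}(Z)\big)=\tfrac12\big\langle[g_l(Z)-g_l(Z')][g_{l'}(Z)-g_{l'}(Z')]\big\rangle\sim l\,l'\,(kW\chi/\eps)^2\nu .
\]
The four terms of ${\rm Cov}(\alpha_i,\alpha_j)$ combine with the coefficient $(4-3)^2=1$. Thus
\begin{equation}
{\rm Cov}(\alpha_i,\alpha_j)\sim(kW)^2\,\frac{\chi^2}\eps\,\rho(|i-j|W),
\end{equation}
uniformly over these pairs. Summation gives
\begin{equation}
\Var Q=(1+o(1))\,\frac{2\kappa_0(\bar kt)^{2-\beta}}{(1-\beta)(2-\beta)}+\text{negligible}.
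\label{varQ}
\end{equation}

\emph{Moments.} At $t=\eps^{-2}/k$ we have $z\to0$, and Eq.~(\ref{main1k}) gives $S\le e^{-c/\eps^2}$. This bound persists at later times, and from $t=e^{C/\eps}$ onward Eq.~(\ref{far}) applies. Times beyond $\eps^{-2}/k$ therefore make a negligible contribution to any fixed moment of $\bar kT$. Integrating Eqs.~(\ref{taylor}) and~(\ref{varQ}), with $n$ now denoting the order of the moment, we find
\begin{equation}
\bar k^n\langle T^n\rangle=n!+\frac{n\,\Gamma(n+2-\beta)}{(1-\beta)(2-\beta)}\,\kappa_0+o(\kappa_0).
\label{raw}
\end{equation}
For $n=1$ this reads
\begin{equation}
\bar k\mT=1+\Gamma(1-\beta)\kappa_0+o(\kappa_0).
\label{mean}
\end{equation}
Hence $k\mT\to1$, $\kappa_0\sim\kappa$ and $\ln\mT\sim A/\eps$, which completes the proof of Eq.~(\ref{main1}). Eliminating $\bar k$ from Eqs.~(\ref{taylor}), (\ref{varQ}) and~(\ref{raw}) by means of Eq.~(\ref{mean}) gives Eqs.~(\ref{main2}) and~(\ref{moments}).

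Equation~(\ref{mean}) has the form predicted for a linear model in Eq.~(13) of Ref.~\cite{barbier}, for a start at the minimum, including the factor $\Gamma(1-\beta)$.

\section{Summary and Conclusions}
\label{conclusions}

We have analyzed the passage from one minimum of a double well to the other under weak Gaussian noise with nonintegrable power law correlations. Once time is measured in units of $\mT$, the departure from the exponential law is controlled by the single parameter $\kappa$. It fixes the leading correction to the distribution and to every moment, Eqs.~(\ref{main2}) and~(\ref{moments}). It also fixes the crossover to a stretched exponential, Eq.~(\ref{main1}). By Eq.~(\ref{dispersion}), the first two moments determine $\kappa$, and with it the crossover, without any fitted parameter.

These results decide the status of the conjecture~(\ref{conj}) for weak noise. For that density and $\theta$ near one, the left side of Eq.~(\ref{moments}) is
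\[
1+(1-\theta)\Big[(n+1)\sum_{j=1}^n\frac1j-2n\Big]+O\big((1-\theta)^2\big).
\]
Matching the second moment requires $1-\theta\sim2\Gamma(2-\beta)\kappa$. An exponent fitted in this way is less than one, as found in Ref.~\cite{rsl}, but it approaches one exponentially fast. The tail has the different exponent $\beta$. Moreover, the coefficient above grows like $n\ln n$, whereas that of Eq.~(\ref{moments}) grows like $n^{2-\beta}$. No choice of $\theta$ and $T_s$ therefore reproduces the first correction to all the moments.

Equation~(\ref{functionals}) also shows that $A>2/27$ and that $A$ increases strictly with $\beta$ at fixed $t_0$, since $\rho$ decreases. The minimum of $\mT$ as a function of $\beta$ reported in Ref.~\cite{rsl} thus has no counterpart in the weak noise activation parameter at fixed $t_0$. The simulations of that minimum used $\eps=1.15$ and a value of $t_0$ that varied with $\beta$.

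Our results are asymptotic, and we have not estimated their accuracy at such noise strengths. We have not computed the prefactor of $\mT$. At times exponentially longer than $t_*$ we have determined $\ln S$ only up to constant factors. At those times survival requires a tilt that is no longer small, and we expect the shape of the potential to enter beyond the single constant $\chi$.

\end{document}
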